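\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\blacksquare$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Multiple Eigenvalue Crossings in Networks with\\ Attractive and Repulsive Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stability of a steady state in a network with attractive and repulsive couplings is decided by the index of a signed graph Laplacian. Bronski and DeVille bounded this index using only the signs of the couplings.Their bounds on the numbers of positive and negative eigenvalues are attained for every graph, but their bound on the kernel can be far from the truth.
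We determine, for every signed graph, exactly which indices with a kernel of dimension at most three are attained. The answer is an explicit list of signed minors, made up of graphs with six edges and odd wheels, and it gives a stronger bound on kernels of every dimension.
We also show that no comparable description covers all indices unless $\mathrm{NP}=\exists\R$: deciding whether the Bronski--DeVille bound on the kernel is attained is complete for the existential theory of the reals.
\end{abstract}

\section{Introduction}

\subsection{Problem Formulation}

Let $\G$ be a connected graph on $N$ vertices whose edge set $E$ is divided into positive edges $E_+$ and negative edges $E_-$. A choice of \emph{weights} gives each edge $e$ a non-zero number $\g_e$ of the prescribed sign. The signed Laplacian $\Lap$ is the symmetric matrix with quadratic form
\begin{equation}\label{eq:form}
x^t\Lap x=-\sum_{e=ij}\g_e(x_i-x_j)^2 .
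\end{equation}
Its \emph{index} $(n_-,n_0,n_+)$ counts its negative, zero and positive eigenvalues. We ask which indices are attained as the weights vary.

Let $c(\G_\pm)$ be the number of components of the spanning subgraph $\G_\pm$ with edge set $E_\pm$, and put
\[
p=c(\G_+)-1,\qquad q=N-c(\G_-),\qquad \tau=q-p .
\]
The inequalities in the main theorem of Bronski and DeVille~\cite{BD} are equivalent to
\begin{equation}\label{eq:BD}
p\le n_+\le n_++n_0-1\le q .
\end{equation}
In particular $n_0\le\tau+1$. When the negative weights are scaled from zero to infinity, exactly $\tau$ eigenvalues cross the origin, so both extreme values of $n_+$ occur. What \eqref{eq:BD} leaves open is which of these eigenvalues can cross \emph{together}. This matters in several settings.

\begin{enumerate}
\item {\bf Bifurcations.} For coupled oscillators with Jacobian $\Lap$, the number $n_0-1$ counts the modes that change stability at once.
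\item {\bf Network design.} A linear network that is to integrate several signals needs a large kernel~\cite{BDK}.
\item {\bf Tensegrities.} Weights with $n_0\ge d+1$ are the equilibrium stresses, with prescribed cables and struts, of configurations that affinely span $\R^d$.
\end{enumerate}

Bronski, DeVille and Koutsaki~\cite{BDK} proved that the crossings are simple for generic weights, so every index allowed by \eqref{eq:BD} with $n_0\le2$ is attained. For two negative edges they expressed the condition for a double crossing as the vanishing of a signed sum over $2$-forests.
Hassani Monfared, MacGillivray, Olesky and van den Driessche~\cite{HMOD} bounded the number of attained indices in terms of $\tau$ and of $N$, and showed that the bounds in terms of $\tau$ are sharp for an infinite family.
Chen et al.~\cite{Chen} computed the index for given weights by Kron reduction and recovered \eqref{eq:BD}.
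For the related class of matrices with unconstrained diagonal, Arav, Hall, Li and van der Holst~\cite{AHLH} characterized the signed graphs of maximum nullity, and of maximum semidefinite nullity, at most one.

\begin{example}\label{ex:K4}
Take $K_4$ with two negative edges. Whether they are adjacent or disjoint, $p=0$ and $q=2$, so \eqref{eq:BD} cannot tell the two graphs apart.
For any signing of $K_4$, however, $n_0\ge3$ means that $\Lap=\pm zz^t$, where $z$ has zero sum and no zero entry. Such weights exist exactly when the edges of one sign form a triangle or a $4$-cycle. Thus disjoint negative edges permit a double crossing and adjacent ones do not.
\end{example}

We decide, for every signed graph and every $k$, whether the $k$th and $(k+1)$st eigenvalues can cross together (Theorem~\ref{thm:main}). This strengthens \eqref{eq:BD} and determines all attained indices with $n_0\le3$. We then show that the problem for unrestricted $n_0$ is $\exists\R$-complete (Theorem~\ref{thm:hard}).

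Several classical ideas enter the proofs. Deducing a spectral gap from the positivity of a compound matrix is the method of Gantmacher and Krein~\cite{GK}; see \cite{Kushel} for a signed version.
Our converse rests on the sign change of an eigenvector carried around a crossing~\cite{HLH}.
The passage from local to global consistency of signs is in the spirit of Maurer~\cite{Maurer} and Truemper~\cite{Truemper}.
The hardness proof encodes equations by sums of non-negative rank one matrices, as Shitov did for non-negative rank~\cite{Shitov}.

\section{Main Theorem}

\subsection{Preliminaries}

We allow loops and parallel edges, since they arise in minors. ``Tree'' always means spanning tree.

\begin{define}
\begin{itemize}
\item The \emph{level} of a tree is its number of negative edges. The levels that occur are $p,p+1,\dots,q$.
\item An integer $k$ is \emph{degenerate} if $n_+<k<n_++n_0-1$ for some weights.
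\item A \emph{block} is a maximal $2$-connected subgraph, with loops and bridges counted as blocks. It is \emph{mixed} if it has edges of both signs.
\item A \emph{minor} is a connected signed graph obtained by contracting a forest $C$ and deleting a set $D$ of other edges. We identify its trees with the trees of $\G$ that contain $C$ and avoid $D$. Level $k$ of $\G$ then \emph{corresponds} to level $k-|C\cap E_-|$ of the minor.
\end{itemize}
\end{define}

\begin{define}\label{def:models}
The \emph{models} are the following signed graphs, each with a distinguished level $\kappa$.
\begin{enumerate}
\item A triangle with each side replaced by one positive and one negative edge $(\kappa=1)$.
\item $K_{2,3}$ with one edge of each sign at every vertex of degree two $(\kappa=2)$.
\item $K_4$ whose negative edges $(\kappa=1)$, or whose positive edges $(\kappa=2)$, form a perfect matching.
\item A wheel with an odd number $s\ge3$ of spokes, having positive spokes and negative rim $(\kappa=1)$, or negative spokes and positive rim $(\kappa=s-1)$.
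\end{enumerate}
We say that $\G$ \emph{has a model at level $k$} if some model is a minor of $\G$ with $k=\kappa+|C\cap E_-|$. An integer $k$ is \emph{critical} if $p<k<q$ and either $\G$ has at least two mixed blocks or $\G$ has a model at level $k$.
\end{define}

Put $r=N-1$. Orient and order the edges, and let $b_e\in\R^r$ be the incidence vector of $e$ with its last coordinate removed. For $F\subseteq E_+$ and $I\subseteq E_-$ with $|F|+|I|=r$ let
\[
\chi(F,I)=\det(b_F,b_I).
\]
This is $\pm1$ if $T=F\cup I$ is a tree, in which case we also write $\chi(T)$, and it is $0$ otherwise.

\begin{define}
The bipartite graph $H_k$ has one edge for each tree $F\cup I$ of level $k$, joining a vertex $F$ to a vertex $I$, and has no isolated vertices. It is \emph{balanced} if there are signs $\delta(F),\epsilon(I)$ with
\[
\chi(F,I)=\delta(F)\,\epsilon(I)\qquad\text{for every tree $F\cup I$ of level $k$.}
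\]
\end{define}

\begin{remark}\label{rem:minor}
The graph attached to the corresponding level of a minor is a subgraph of $H_k$. Its determinants differ from those of $\G$ by a sign depending on $F$ times a sign depending on $I$. Its balance may therefore be tested with $\chi$.
\end{remark}

\subsection{Statement and proof of main theorem}

\begin{thm}\label{thm:main}
Let $\G$ be a connected signed graph.
\begin{enumerate}
\item For all weights, \eqref{eq:BD} holds and every integer $k$ with $n_+<k<n_++n_0-1$ is critical.
\item Conversely, every integer triple $(n_-,n_0,n_+)$ with sum $N$ and $n_0\le3$ that meets these conditions is attained.
\item An integer $k$ with $p\le k\le q$ is critical if and only if $H_k$ is disconnected or unbalanced.
\end{enumerate}
\end{thm}

\begin{remark}
Let $g$ be the largest gap between consecutive non-critical integers in $[p,q]$, with $g=0$ if $p=q$. The theorem replaces $n_0\le\tau+1$ by
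\[
n_0\le g+1 .
\]
When $g\le2$ it gives the entire set of attained indices. The gain can be as large as possible: a positive path joined to one further vertex by negative edges has $\tau=N-2$, but $g=1$, because deleting that vertex leaves a Jacobi matrix.
\end{remark}

We have to show that ``degenerate'' and ``critical'' mean the same thing. In this subsection we translate degeneracy into a property of $H_k$. The next subsection extracts the models.

Put $w_e=|\g_e|$ and let $U_\pm$ be the matrix with columns $\sqrt{w_e}\,b_e$, $e\in E_\pm$. Set $A=U_+U_+^t$ and $B=U_-U_-^t$. The restriction of \eqref{eq:form} to $x_N=0$ is $B-A$, and it has index $(n_-,n_0-1,n_+)$.
The matrix $A+B$ is positive definite. Let $\mu_1\ge\dots\ge\mu_r$ be the eigenvalues of $(A+B)^{-1}B$. Since $\dim\ker A=p$ and $\operatorname{rank}B=q$,
\[
\mu_i=1\quad(i\le p),\qquad 0<\mu_i<1\quad(p<i\le q),\qquad \mu_i=0\quad(i>q).
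\]
Now $n_+$ counts the $\mu_i>\frac12$ and $n_0-1$ counts the $\mu_i=\frac12$, which gives \eqref{eq:BD}. Multiplying the negative weights by $t$ multiplies $\mu_i/(1-\mu_i)$ by $t$. Hence
\begin{equation}\label{eq:deg}
k\text{ is degenerate}\iff p<k<q\text{ and }\mu_k=\mu_{k+1}\text{ for some weights.}
\end{equation}

It is convenient to record an index by the integer interval $[n_+,n_++n_0-1]$. The next lemma is a version of the Northeast Lemma (see \cite{AHLH}).

\begin{lem}\label{lem:shrink}
Every non-empty subinterval of an attained interval is attained.
\end{lem}

\begin{proof}
Suppose $n_0\ge2$. The $b_e$ span $\R^r$, so there are $x\in\ker(B-A)$ and an edge $e$ with $b_e^tx=1$. A small change of $\g_e$ adds $\pm\eta\,b_eb_e^t$ to $B-A$.
The splitting $\R x\oplus b_e^\perp$ is orthogonal for both the old and the new form, and only the value on $x$ changes. So one zero eigenvalue becomes positive or negative, as we please. This removes either endpoint of the interval.
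\end{proof}

Let $K(w)$ be the matrix with rows indexed by the $(r-k)$-subsets of $E_+$, columns indexed by the $k$-subsets of $E_-$, and entries
\[
K_{F,I}=\chi(F,I)\prod_{e\in F\cup I}\sqrt{w_e}.
\]

\begin{lem}\label{lem:sv}
Let $p\le k\le q$. The largest singular value of $K(w)$ is multiple if and only if $p<k<q$ and $\mu_k=\mu_{k+1}$.
\end{lem}

\begin{proof}
A change of basis in $\R^r$ multiplies $K$ by a non-zero scalar, so we may assume that $B=\operatorname{diag}(\mu_i)$ and $A=\operatorname{diag}(1-\mu_i)$. Laplace expansion gives
\[
K=\sum_{|S|=k}\pm\,\xi_S\zeta_S^t,\qquad \xi_S(F)=\det (U_+)_{S^c,F},\quad \zeta_S(I)=\det (U_-)_{S,I}.
\]
By the Cauchy--Binet formula the $\xi_S$ are mutually orthogonal, and so are the $\zeta_S$. The same formula shows that the squared singular values, apart from zeros, are the numbers
\[
|\xi_S|^2|\zeta_S|^2=\prod_{i\in S}\mu_i\prod_{i\notin S}(1-\mu_i).
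\]
Such a number is non-zero exactly when $\{1,\dots,p\}\subseteq S\subseteq\{1,\dots,q\}$. The maximum occurs at $S=\{1,\dots,k\}$, and it is repeated precisely in the stated case.
\end{proof}

\begin{prop}\label{prop:spec}
Let $p\le k\le q$. Then $k$ is not degenerate if and only if $H_k$ is connected and balanced.
\end{prop}

\begin{proof}
Suppose $H_k$ is connected and balanced. After deleting zero rows and columns and multiplying the others by $\delta$ and $\epsilon$, the matrix $K$ is non-negative and $K^tK$ is irreducible. By the Perron--Frobenius theorem the largest singular value is simple for all $w$. Lemma~\ref{lem:sv} and \eqref{eq:deg} show that $k$ is not degenerate.

Conversely, suppose the largest singular value is simple for all $w\in(0,\infty)^E$. This set is convex, so there are continuous unit vectors $u(w),v(w)$ with $Kv=\|K\|u$. Fix a small $\eta>0$. For a tree $T=F\cup I$ of level $k$ let $w^T$ equal $1$ on $T$ and $\eta$ elsewhere. At $w^T$ every entry of $K$ other than $K_{F,I}=\chi(T)$ is $O(\sqrt\eta)$. Since $u^tKv=\|K\|\ge1$,
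\begin{equation}\label{eq:uv}
\chi(T)\,u_F(w^T)\,v_I(w^T)>0 .
\end{equation}

Let $T'=F'\cup I$ be another tree with the same negative part. On the segment from $w^T$ to $w^{T'}$, every column other than $I$ is $O(\sqrt\eta)$, while one of $K_{F,I},K_{F',I}$ has modulus at least $2^{-r/2}$. So $v_I$ does not vanish on this segment.
Thus $\epsilon(I)=\operatorname{sign}v_I(w^T)$ depends only on $I$. In the same way $\delta(F)=\operatorname{sign}u_F(w^T)$ depends only on $F$. By \eqref{eq:uv}, $H_k$ is balanced.

Finally, $K$ is a direct sum over the components of $H_k$. By simplicity, $v(w)$ is supported in a single component, and by continuity this component does not depend on $w$. By \eqref{eq:uv} it contains every $I$, so $H_k$ is connected.
\end{proof}

The combinatorial half of the argument is the following statement, proved in Section~\ref{sec:top}.

\begin{prop}\label{prop:crit}
An integer is degenerate if and only if it is critical.
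\end{prop}

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Parts 1 and 3 follow from Propositions~\ref{prop:spec} and~\ref{prop:crit}. If $k$ is critical, some attained interval contains $[k-1,k+1]$, and so $[k-1,k+1]$ is attained by Lemma~\ref{lem:shrink}. This is part 2 for $n_0=3$.
For $p<k\le q$ we can scale the negative weights so that $\mu_k=\frac12$. The lemma then gives the intervals $[k-1,k]$, $[k-1,k-1]$ and $[k,k]$. If $p=q$, then \eqref{eq:BD} allows only one index.
\hfill$\blacksquare$

\subsection{Topological characterization of the degenerate levels}\label{sec:top}

The \emph{fundamental graph} $G_T$ of a tree $T$ is the bipartite graph on $E$ in which $t\in T$ is adjacent to $e\notin T$ when $T\sd\{t,e\}$ is a tree. We call its vertices \emph{elements} and its edges \emph{exchanges}. We use these standard facts about binary matroids~\cite{Oxley}.
\begin{itemize}
\item The components of $G_T$ are the edge sets of the blocks of $\G$.
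\item If the induced subgraph $G_T[S]$ has a unique perfect matching, then $T\sd S$ is a tree.
\item $G_T[Z]$ is a fundamental graph of the minor whose trees are those agreeing with $T$ outside $Z$.
\item \emph{Pivoting} on an exchange $\{x,y\}$, that is, replacing $T$ by $T\sd\{x,y\}$, complements the adjacency between the other neighbors of $x$ and the other neighbors of $y$, and then swaps the labels $x,y$.
\end{itemize}

An element has \emph{rising} type if it lies in $T\cap E_+$ or in $E_-\setminus T$, and \emph{falling} type otherwise.
An exchange is \emph{neutral} if its elements have the same sign, or equivalently opposite types. Otherwise it has the common type of its elements, and it raises or lowers the level by one accordingly.
A pivot changes the types of its two elements and no others.

\begin{define}
A \emph{square} consists of a tree $T$ and disjoint non-neutral exchanges $o_1,o_2$ such that $T\sd o_1\sd o_2$ is a tree. Any of its four \emph{corners} $T$, $T\sd o_1$, $T\sd o_2$, $T\sd o_1\sd o_2$ may play the role of $T$.
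Their levels are $k-1,k,k,k+1$ in some order. We call $k$ the level of the square, and the two corners of level $k$ its \emph{diagonal}.

The square is \emph{split} if $G_T[o_1\cup o_2]$ is disconnected. A \emph{link} of a split square is a sequence $(x_1,\dots,x_\ell)$ such that
\[
x_{-1},x_0,x_1,\dots,x_\ell,x_{\ell+1},x_{\ell+2}
\]
is an induced path in $G_T$, where $o_1=\{x_{-1},x_0\}$ and $o_2=\{x_{\ell+1},x_{\ell+2}\}$.
\end{define}

For a split square, every connected induced subgraph containing $o_1\cup o_2$ contains a link: take a shortest path from $o_1$ to $o_2$ and use that $G_T$ is bipartite.

Pivoting on $o_1$ preserves links and changes the type of $o_1$. So we may choose the corner $T$ so that $x_1$ has the type of $o_1$, and then replace $o_1$ by $\{x_0,x_1\}$. We call this \emph{sliding} $o_1$ along the link.
The result is a square of the same level. Its diagonal is obtained from the old one by applying the neutral exchange $\{x_{-1},x_1\}$ to one of the two trees. If $\ell\ge2$ the new square is split, with link $(x_2,\dots,x_\ell)$. If $\ell=1$ it is not split.

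Let $\Pol\subset\R^E$ be the convex hull of the indicator vectors of the trees. Two vertices of $\Pol$ are adjacent exactly when the trees differ by one exchange~\cite{GGMS}. Let $\Pol_k$ be the section of $\Pol$ by the hyperplane on which the coordinates in $E_-$ sum to $k$.

\begin{lem}\label{lem:poly}
\begin{enumerate}
\item Let $T$ be a vertex of a $j$-dimensional face of $\Pol$. There are disjoint sets $S_i$, connected in $G_T$, with $|S_i|\ge2$ and $\sum(|S_i|-1)=j$, such that all trees of the face agree outside $\bigcup S_i$.
\item The vertices of $\Pol_k$ are the trees of level $k$. Its edges are the neutral exchanges between them, together with diagonals of some squares.
\end{enumerate}
\end{lem}

\begin{proof}
The edges of the face at $T$ span its direction space and form a subgraph of $G_T$. Take the $S_i$ to be the non-trivial components of this subgraph.

Along an edge of $\Pol$ the level changes by at most one, so the section has no new vertices. A new edge lies in a two-dimensional face with trees of levels above and below $k$. Trees that agree outside three elements differ in level by at most one. So, by part 1, this face is spanned by two disjoint exchanges, and it is a square.
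\end{proof}

\begin{lem}\label{lem:conn}
Let $p<k<q$. If $\G$ has only one mixed block, then $H_k$ is connected. If it has at least two, then $H_k$ is disconnected, and every tree of level $k$ has a rising and a falling exchange in different blocks.
\end{lem}

\begin{proof}
Trees that differ by a neutral exchange share a vertex of $H_k$. Suppose there is one mixed block. The graph of $\Pol_k$ is connected, so it suffices to join the diagonal of any square by neutral exchanges.
Both $o_1$ and $o_2$ lie in the mixed block, so a split square has a link. By sliding we may assume that the square is not split.
Take $T$ on the diagonal. Then $o_1,o_2$ have opposite types, and an exchange joining them is neutral. This exchange, followed by the exchange of the remaining two elements, leads to $T\sd o_1\sd o_2$.

Suppose there are at least two mixed blocks. A tree of level $k$ neither maximizes nor minimizes the level on $\Pol$, so it has a rising and a falling exchange. Every mixed block contains a non-neutral exchange, so these can be chosen in different blocks.
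Performing both keeps the level and changes the number of negative tree edges in each of the two blocks. That number is determined by $I$, and also by $F$, so it is constant on components of $H_k$.
\end{proof}

\begin{lem}\label{lem:models}
In each model the level $\kappa$ is degenerate. For a wheel signed as in Definition~\ref{def:models} but with $s$ even, the level $\kappa$ is not degenerate.
\end{lem}

\begin{proof}
Models 1--3 have $\tau=2$ and $\kappa=p+1$, so it is enough to attain $n_0=3$. In model 1 the weights $\pm1$ give $\Lap=0$.
In model 2 the weights $\pm1$ give a two-dimensional space of kernel vectors vanishing at both vertices of degree three, in addition to the constants. Model 3 is covered by Example~\ref{ex:K4}.

For a wheel with positive spokes, restrict \eqref{eq:form} to vectors vanishing at the hub. With spoke weights $t$ and rim weights $-1$ the eigenvalues are $2-2\cos(2\pi j/s)-t$. For odd $s$ the largest is double, and we choose $t$ to make it zero.
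For even $s$ and arbitrary weights, conjugation by alternating signs makes the off-diagonal entries non-negative, so the largest eigenvalue is simple. Reversing all signs replaces $k$ by $N-1-k$ and gives the other wheels.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{prop:crit}.}
Both properties require $p<k<q$, and then $\G$ has a mixed block. If it has two or more, Lemma~\ref{lem:conn} and Proposition~\ref{prop:spec} apply. So assume that it has exactly one.

Models are $2$-connected, so by Lemmas~\ref{lem:conn} and~\ref{lem:models} and Proposition~\ref{prop:spec} the graph $H_\kappa$ of a model is unbalanced. If $\G$ has a model at level $k$, then $H_k$ is unbalanced by Remark~\ref{rem:minor}, and $k$ is degenerate.

Conversely, let $k$ be degenerate. Modulo constants, the form \eqref{eq:form} is a direct sum over the blocks, and it is definite on the blocks that are not mixed. Contracting those blocks leaves a $2$-connected minor whose corresponding level is degenerate. We may therefore assume:
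\begin{quote}
$\G$ is $2$-connected, $k$ is degenerate, and the corresponding level of every proper $2$-connected minor is not degenerate.
\end{quote}
We show that $\G$ has a model at level $k$.

\medskip\noindent\emph{Step 1: parallel and series pairs.}
Fix weights witnessing the degeneracy. If $e,e'$ are parallel and $\g_e+\g_{e'}\ne0$, one of them can be deleted and the other reweighted without changing $\Lap$. This contradicts minimality. If $\g_e+\g_{e'}=0$, level $k$ is degenerate in the minor $\G'$ obtained by deleting both.

Next let $e,e'$ be in series, that is, form an edge cut. Use as coordinates the differences $y_t$ along the edges of a tree containing both. With suitable orientations the form is
\[
-\g_ey_e^2-\g_{e'}y_{e'}^2+R(y,\dots),\qquad y=y_e+y_{e'} .
\]
Suppose $\g_e+\g_{e'}\ne0$, and say it has the sign of $e'$. Completing the square splits off one term with coefficient $-(\g_e+\g_{e'})$. What remains is the form of $\G/e'$ with weight $\g_e\g_{e'}/(\g_e+\g_{e'})$ on $e$, and this weight has the sign of $e$. The corresponding level is degenerate, which contradicts minimality.
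If $\g_e+\g_{e'}=0$, the form is $-\g_ey(y_e-y_{e'})+R(y,\dots)$. This is equivalent to a hyperbolic plane plus $R(0,\dots)$. So the corresponding level $k-1$ is degenerate in $\G'=\G/\{e,e'\}$.

In both remaining cases $e,e'$ have opposite signs, and by minimality $\G'$ has at least two mixed blocks. Lemma~\ref{lem:conn} gives a tree $T$ of level $k$, coming from $\G'$, with a rising exchange $o_1$ and a falling exchange $o_2$ in different components of $G_T-e-e'$.
They form a split square of level $k$. The elements $e,e'$ have the same neighbors, so a link contains exactly one of them, say $e$. Slide $o_1$ and $o_2$ until the link is $(e)$.
The minor on $o_1\cup o_2\cup\{e,e'\}$ is now model 1 in the parallel case and model 2 in the series case, and the square has level $\kappa$ in it. So we are done.

Hence we may assume that there are no parallel or series pairs. Equivalently, \emph{no $G_T$ has an element of degree one}. Then $\G$ is simple with minimum degree at least three. If $|E|\le6$, it is $K_4$, and Example~\ref{ex:K4} shows that it is a model, with $k=\kappa$ because $\tau=2$. Assume from now on that $|E|\ge7$.

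\medskip\noindent\emph{Step 2: two links of opposite sign.}
A \emph{support} for trees $T=F\cup I$ and $T'=F'\cup I'$ of level $k$ is a set $Z$ with $T\sd T'\subseteq Z\subsetneq E$ and $G_T[Z]$ connected.
By minimality and Proposition~\ref{prop:spec}, the trees of level $k$ that agree with $T$ outside $Z$ form a connected balanced subgraph of $H_k$. Its signs $\epsilon_Z$ are unique up to a common factor, so
\[
\sigma_Z(T,T')=\epsilon_Z(I)\,\epsilon_Z(I')
\]
is well defined. It does not change when $Z$ is enlarged to another support.

For a neutral exchange, or the diagonal of a square that is not split, $T\sd T'$ is itself a support, so $\sigma_Z$ does not depend on $Z$. It equals $1$ for an exchange of positive edges, and $\chi(T)\chi(T')$ for an exchange of negative edges.
For a split square, each link together with $o_1\cup o_2$ is a support, because $G_T$ is not a path. This gives each link a sign, and every support has the sign of any link that it contains.

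Call a split square of level $k$ with two links of opposite sign a \emph{conflict}. We claim that a conflict exists. If not, $\sigma=\sigma_Z$ is well defined on all edges of $\Pol_k$.

Consider a two-dimensional face of $\Pol_k$ and a vertex $T$ of it. The face lies in a face of $\Pol$ of dimension at most three. Let $S=\bigcup S_i$ be given by Lemma~\ref{lem:poly}. Then $|S|\le6$, and if $|S|=6$ then $G_T[S]$ has a perfect matching.

Some element outside $S$ is not a cut vertex of $G_T$. Otherwise $G_T$ has a cut vertex, and so has two end blocks. Each end block contains a cycle, and hence at least three elements that are not cut vertices. These two triples must make up $S$. No exchange joins them, so $G_T[S]$ has no perfect matching, a contradiction.

Removing such an element from $E$ gives a common support for all edges of the face. So the product of $\sigma$ around the face is $1$. The $2$-skeleton of a polytope is simply connected, and therefore $\sigma(T,T')=\epsilon(T)\epsilon(T')$ for some signs $\epsilon(T)$.
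Trees with the same $I$ are joined by exchanges of positive edges, so $\epsilon(T)$ depends only on $I$. Likewise $\chi(T)\epsilon(T)$ depends only on $F$. Thus $H_k$ is balanced. It is also connected, contrary to Proposition~\ref{prop:spec}. This proves the claim.

\medskip\noindent\emph{Step 3: sliding a conflict.}
Consider any conflict, with links $X=(x_1,\dots,x_\ell)$ and $Y=(y_1,\dots,y_m)$. Then
\begin{equation}\label{eq:cover}
E=o_1\cup o_2\cup X\cup Y,
\end{equation}
since otherwise this set is a support containing both links. The only neighbors of $o_1$ are $x_1$ and $y_1$. No element has degree one, so $x_1\neq y_1$, and $y_1$ is adjacent to $x_{-1}$. Likewise $x_\ell\ne y_m$, and $y_m$ is adjacent to $x_{\ell+2}$. In particular the end elements of each link lie outside the other. When $\ell\ge2$ we have:
\begin{enumerate}
\item[(i)] If $x_1$ has the type of $o_1$, then $x_1$ has no neighbor in $Y$, and sliding $o_1$ along $X$ gives a conflict with links $(x_2,\dots,x_\ell)$ and $(x_{-1},y_1,\dots,y_m)$.
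\item[(ii)] If $x_1$ is not adjacent to $y_1$, then $x_1$ has the type of $o_1$.
\end{enumerate}

To prove (i), put $Z_1=o_1\cup o_2\cup X$ and $Z_2=o_1\cup o_2\cup Y\cup\{x_1\}$. These sets miss $y_1$ and $x_\ell$ respectively, so they are supports both before and after the slide.
The slide changes the diagonal by a neutral exchange, whose $\sigma$ is the same for $Z_1$ and $Z_2$. So the two supports still have opposite signs.
By \eqref{eq:cover} for the new square, each of its links inside $Z_2$ contains $x_{-1}$. If $x_1$ had a neighbor in $Y$, there would be a link in $Z_2$ avoiding $x_{-1}$. This proves (i).
If (ii) failed, pivoting on $o_1$ would give $o_1$ the type of $x_1$ and make $x_1$ adjacent to $y_1$, contrary to (i).

The same statements hold with $X,Y$ interchanged, and with $o_1,o_2$ interchanged.

\medskip\noindent\emph{Step 4: the wheel.}
Slide along $Y$ until $Y=(y)$. Then $\ell=|E|-5\ge2$. Since $y$ is adjacent to $x_{-1}$ and $x_{\ell+2}$, the number $\ell$ is odd, so $\ell\ge3$. Choose the corner $T$ so that $x_1$ has the type of $o_1$ and $x_\ell$ has the type of $o_2$.

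Now slide $o_1$ along $X$. After $i\ge1$ slides the two links begin with $x_{i+1}$ and $x_{i-2}$, which are not adjacent. As long as $i\le\ell-2$, statement (ii) shows that no change of corner is needed for the next slide.
By (i) and (ii), the elements $x_1,\dots,x_{\ell-1}$ have the type of $o_1$ and are not adjacent to $y$. Symmetrically, $x_2,\dots,x_\ell$ have the type of $o_2$ and are not adjacent to $y$.
Finally, return to the conflict with $Y=(y)$ and slide $o_2$ once along $X$. The second link becomes $(y,x_{\ell+2})$, and (ii) applied to it shows that $y$ has the type of $o_1$.

So $G_T$ is a chordless cycle, of length $2s$ say, all of whose elements have one type. This is the fundamental graph of a wheel with respect to its spokes. A binary matroid is determined by a fundamental graph, and a $3$-connected graph by its matroid (Whitney's theorem; see \cite{Oxley}). Hence $\G$ is a wheel with spokes $T$.
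If the elements are rising, the spokes are positive, the rim is negative and $k=1$. If they are falling, the signs are reversed and $k=s-1$. By Lemma~\ref{lem:models}, $s$ is odd.
\hfill$\blacksquare$

\section{Refinements}

We first draw two consequences for the crossings of eigenvalues, and then turn to kernels of higher dimension.

\subsection{Networks with simple crossings}

\begin{cor}
A connected signed graph has $n_0\le2$ for all weights if and only if it has at most one mixed block and none of the following as a minor: model 1, model 2, or a $K_4$ in which the edges of one sign form a cycle. This can be decided in polynomial time.
\end{cor}

\begin{proof}
Each wheel in Definition~\ref{def:models} has the wheel with three spokes and the same sign convention as a minor. So the first statement follows from Theorem~\ref{thm:main}.
To test for one of these minors, try all images of its six edges. It remains to find disjoint connected subgraphs containing prescribed sets of vertices, at most twelve in all. For a bounded number of vertices this takes polynomial time~\cite{RS}.
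\end{proof}

If $\G_+$ is connected, the network is stable when the negative weights are small. The crossing at which stability is lost has a particularly simple criterion.

\begin{cor}
Suppose $\G_+$ is connected and $E_-\ne\emptyset$. Then $n_+=0$ forces $n_0\le2$ if and only if $\G$ has at most one mixed block and the negative edges can be oriented so that every cycle with exactly two negative edges traverses one forwards and the other backwards.
\end{cor}

\begin{proof}
Here $p=0$, and the question is whether level $1$ is degenerate. Let $F\cup\{e\}$ and $F\cup\{f\}$ be trees of level $1$. Then $\chi(F,e)=\chi(F,f)$ exactly when the cycle in $F\cup\{e,f\}$ traverses $e$ and $f$ in opposite senses.
Every cycle with exactly two negative edges arises in this way, since its two positive paths extend to a spanning forest of $\G_+$ with two components that separates them.
Reversing $e$ changes the sign of every $\chi(F,e)$. So the orientation exists if and only if $H_1$ is balanced. Apply Proposition~\ref{prop:spec} and Lemma~\ref{lem:conn}, noting that two mixed blocks force $q\ge2$.
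\end{proof}

\subsection{Kernels of higher dimension}

One would like a list of minors that describes every attained index. Such a description, if its members could be recognized in polynomial time, would put the problem in NP. Recall that $\exists\R\supseteq\mathrm{NP}$ is the class of problems that reduce in polynomial time to the real solvability of a system of quadratic equations with integer coefficients~\cite{SS}.

\begin{thm}\label{thm:hard}
It is $\exists\R$-complete to decide whether a simple signed graph attains $n_0=\tau+1$, even if $\G_+$ is connected and $\G_-$ consists of two cliques and isolated vertices.
Moreover, for every real algebraic number $\alpha$ there is such a graph that attains $n_0=\tau+1$, but only with weights generating a field that contains $\alpha$.
\end{thm}

Let $R,C$ be finite non-empty sets of rows and columns, and let $R_s\times C_s$, $s\in S$, be non-empty rectangles covering $R\times C$. A \emph{filling} is a family of rank one matrices $M_s$, positive on $R_s\times C_s$ and zero elsewhere, whose sum is the all-ones matrix.
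Let $\G$ have vertex set $R\sqcup C\sqcup S$. Join each $s$ to $R_s\cup C_s$ by positive edges, and put a clique of negative edges on $R$ and another on $C$. Then $\G_+$ is connected and $\tau=|R|+|C|-2$.

\begin{lem}\label{lem:fill}
This graph attains $n_0=\tau+1$ if and only if a filling exists. Such weights in a subfield of $\R$ give a filling over that subfield.
\end{lem}

\begin{proof}
Put $d_s=\sum_i\g_{si}>0$, and let $\Lambda$ be the Schur complement of the block of $\Lap$ indexed by $S$. It has zero row sums, nullity $n_0$, and off-diagonal entries
\begin{equation}\label{eq:kron}
\Lambda_{ij}=\g_{ij}+\sum_s\g_{si}\g_{sj}/d_s ,
\end{equation}
where absent edges have weight zero. So $n_0=\tau+1$ means that $\Lambda$ has rank one.
In that case its $R\times C$ block, which is positive, equals $(a_ib_j)$ with positive $a_i,b_j$ in the field of the weights. The matrices $M_s=\bigl(\g_{si}\g_{sj}/(d_sa_ib_j)\bigr)$ form a filling.

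Conversely, write a filling as $(M_s)_{ij}=z_{si}z_{sj}$, where $z_s$ is positive on $R_s\cup C_s$ and zero elsewhere. Put $\g_{si}=z_{si}\sum_jz_{sj}$. Then $\g_{si}\g_{sj}/d_s=z_{si}z_{sj}$, so the $R\times C$ block of $\Lambda$ is all ones.
Let $h$ equal $|C|$ on $R$ and $-|R|$ on $C$. The matrix $\Lambda'=-hh^t/(|R||C|)$ has the same $R\times C$ block, zero row sums, and negative entries within $R$ and within $C$. By \eqref{eq:kron} we can choose negative weights on the two cliques so that $\Lambda=\Lambda'$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:hard}.}
The problem lies in $\exists\R$, since it asks for weights and $\tau+1$ orthonormal kernel vectors. For hardness we start from a system of quadratic equations.

\emph{A normal form.} Write each unknown as a difference of positive unknowns. Rearrange each equation so that both sides have positive coefficients, adding $1$ to both. Evaluate the sides by additions and multiplications, starting from the unknowns and $y_0=1$. This gives a system of polynomial size in positive unknowns, with equations
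\[
y_a=y_b,\qquad y_a+y_b=y_c,\qquad y_ay_b=y_cy_0 .
\]
These are homogeneous, so we may drop $y_0=1$ and require all unknowns to lie in $(0,1)$. Equations $x+x'=1$ provide as many fresh copies of $y_a$ and of $1-y_a$ as we need. We obtain an equivalent system in unknowns $x_v\in(0,1)$, with equations
\begin{equation}\label{eq:sys}
x_a+x_b=1,\qquad x_a+x_b+x_c=1,\qquad (1-x_a)(1-x_b)=(1-x_c)(1-x_d),
\end{equation}
in each of which the unknowns are distinct.

\emph{The rectangles.} A \emph{tie} on a set of cells in one row is the rectangle formed by these cells and the parallel cells of a new row, which no other rectangle covers. In a filling the new cells have entry $1$. So the tie has equal entries on the given cells, and the rank condition allows any common positive value. Ties within a column are defined in the same way.

Create a row $\rho_v$ for each unknown. For each linear equation in \eqref{eq:sys} create a new row and column, and let their common cell be the \emph{target} of all its unknowns.
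For each product equation create a $2\times2$ rectangle on new rows and columns. Its diagonal cells are the targets of $x_a,x_b$, and its other cells are the targets of $x_c,x_d$.
For each occurrence of $x_v$, with target $(\rho,j)$, put a tie on $\{(\rho_v,j),(\rho,j)\}$. For each $v$ put one tie on all the cells $(\rho_v,j)$ so obtained. Cover each remaining cell by a $1\times1$ rectangle.

In a filling, call the value of the tie in row $\rho_v$ by the name $1-x_v$. Each of its cells in that row lies in exactly one other rectangle, a column tie, whose value is therefore $x_v$. Both values are positive, so $0<x_v<1$.
At the target of a linear equation the entries sum to $1$ exactly when the equation holds. The $2\times2$ rectangle of a product equation must have the entries $1-x_v$, and it has rank one exactly when the equation holds. So fillings correspond to solutions of \eqref{eq:sys}, and Lemma~\ref{lem:fill} completes the reduction.

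For the last statement we may assume $\alpha>0$. Let $f$ be its minimal polynomial, and let $0<r_1<r_2$ be rationals such that $\alpha$ is the only root of $f$ in $(r_1,r_2)$. Clear denominators in
\[
f(y)=0,\qquad y=r_1+y',\qquad y+y''=r_2,
\]
and apply the construction with $y,y',y''$ as positive unknowns. A filling exists, and in every filling $y/y_0=\alpha$. By Lemma~\ref{lem:fill}, $\alpha$ lies in the field generated by any weights with $n_0=\tau+1$.
\hfill$\blacksquare$

\begin{remark}
The dimension of the kernel in Theorem~\ref{thm:hard} is unbounded. For a fixed $n_0\ge4$ we have only the necessary condition of Theorem~\ref{thm:main}, and we leave the exact description open.
Some new idea is needed there. The proof of Proposition~\ref{prop:spec} works for any spanning family of real vectors $b_e$, with the signs of the determinants in the definition of balance. So double crossings depend only on those signs. Triple crossings do not.
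Take six points in convex position in the plane, with alternating signs, and let $b_e\in\R^3$ be their homogeneous coordinates. The form $\sum\g_eb_eb_e^t$ can vanish if the points lie on an ellipse, but not if they lie on no conic.
\end{remark}

\end{document}
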